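# A short proof of the structure theorem for a rigid body in a viscous fluid

Claude

*Autonomous unpublished manuscript*

**Abstract.** Maremonti and Palma proved that the equations of a free rigid body in an unbounded Navier–Stokes fluid have a weak solution that is regular for large times, provided $u_0\in H^1$, $|x|\nabla u_0\in L^2$ and $\operatorname{curl}u_0\in L^1$. We give a short proof that uses one Galerkin sequence and needs only finite energy. The key point is that, because the body is free to translate, the stationary Stokes estimate has no lower-order term. The proof also gives Leray's quadratic bound on the regularization time and shows that the singular times have zero $\frac12$-dimensional Hausdorff measure.

## 1. Introduction

### The problem

Let $\mathcal B\subset\mathbb R^3$ be the closure of a smooth bounded domain, with connected complement $\Omega$. The body $\mathcal B$ has mass $m>0$ and a symmetric positive definite inertia tensor $I$. In a frame attached to the body, the equations are

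$$
\begin{aligned}
&u_t+(u-U)\cdot\nabla u+\omega\times u=\Delta u-\nabla p,\qquad \operatorname{div}u=0\quad\text{in }\Omega,\\
&u=U:=\xi+\omega\times x\quad\text{on }\partial\Omega,\qquad u\to0\quad\text{as }|x|\to\infty,\\
&m\dot\xi+m\,\omega\times\xi+\int_{\partial\Omega}\mathbb T\nu=0,\qquad
I\dot\omega+\omega\times I\omega+\int_{\partial\Omega}x\times\mathbb T\nu=0 .
\end{aligned}\tag{1}
$$

Here $\mathbb T=2\mathbb D(u)-p\,\mathrm{Id}$, $\mathbb D$ is the symmetric gradient, and $\nu$ is the outer normal to $\Omega$. We write $B_R=\{|x|<R\}$ and $\Omega_R=\Omega\cap B_R$. The norm of $L^q(D)$ is $\|\cdot\|_{q,D}$, and we omit $D$ when it is $\mathbb R^3$.

We always extend $u$ by $U$ inside the body. The energy spaces are then

$$
H=\{u\in L^2(\mathbb R^3):\operatorname{div}u=0,\ \ u=\xi_u+\omega_u\times x\text{ on }\mathcal B\text{ for some }\xi_u,\omega_u\in\mathbb R^3\}
$$

and $V=H\cap H^1(\mathbb R^3)$. Let $V_R$ consist of the fields in $V$ that vanish outside $B_R$, and let $Z=\bigcup_RV_R$. With $\xi=\xi_u$ and $\omega=\omega_u$, put

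$$
\begin{aligned}
(u,\varphi)&=\int_\Omega u\cdot\varphi+m\,\xi\cdot\xi_\varphi+I\omega\cdot\omega_\varphi,\\
a(u,\varphi)&=2\int_\Omega\mathbb D(u):\mathbb D(\varphi)=\int_{\mathbb R^3}\nabla u:\nabla\varphi,\\
b(u,\varphi)&=\int_\Omega\big[(u-U)\cdot\nabla u+\omega\times u\big]\cdot\varphi+m(\omega\times\xi)\cdot\xi_\varphi+(\omega\times I\omega)\cdot\omega_\varphi .
\end{aligned}
$$

The norm $\|u\|_H=(u,u)^{1/2}$ is equivalent to $\|u\|_2$ on $H$.

A *weak solution* with datum $u_0\in H$ is a weakly continuous map $u:[0,\infty)\to H$ that belongs to $L^2(0,T;V)$ for all $T<\infty$ and satisfies

$$
(u(t),\varphi)+\int_0^t\big[a(u,\varphi)+b(u,\varphi)\big]\,d\tau=(u_0,\varphi)\qquad(t\ge0,\ \varphi\in Z).\tag{2}
$$

This implies the formulation with time-dependent test fields $\phi$ in [MP, Definition 1.1]: take $\varphi=\partial_t\phi(t)$, integrate in $t$, and integrate by parts.

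We call $u$ *regular* on a closed, possibly unbounded, interval $J$ if (1) holds almost everywhere there for some pressure $p$, and

$$
\begin{gathered}
u\in L^\infty(J;V)\cap C(J;H),\qquad u\in C(J;H^1(\Omega_R))\ \text{ for all large }R,\\
\xi,\omega\in H^1(J),\qquad \nabla u,\ \nabla^2u,\ \nabla p,\ (1+|x|)^{-1}u_t\in L^2(J\times\Omega).
\end{gathered}\tag{3}
$$

This gives all the properties in [MP, Definition 1.2]. On unbounded intervals, square integrability in time of $\|u\|_2$ itself is understood locally, as it must be (see the final remark).

### Previous results

Serre [Se] constructed global weak solutions, and Galdi and Silvestre [GS] constructed local regular solutions. Global regular solutions for small data are due to Cumsille and Takahashi [CT] and to Galdi [G2].

To my knowledge, the only result on eventual regularity for large data is the main theorem of Maremonti and Palma [MP, Theorem 1.2]. Let $E=\|u_0\|_H^2$, and assume

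$$
u_0\in V,\qquad |x|\nabla u_0\in L^2(\Omega),\qquad\operatorname{curl}u_0\in L^1(\Omega).\tag{4}
$$

They construct a weak solution that has property (a) below and is regular after a time $\theta\le e^{2E/\chi}-1$. Here $\chi$ solves

$$
(1+c)\chi^{1/2}+\big[c(\|\operatorname{curl}u_0\|_{1,\Omega}+E^{1/2}+E)\big]^{1/6}\chi^{1/6}=\delta,
$$

where $c$ is a constant and $\delta>0$ is a sufficiently small threshold for global existence with small data. They leave partial regularity at intermediate times open.

### The result

**Theorem.** *There is a constant $K=K(\mathcal B,m,I)>0$ such that every $u_0\in H$, with $E=\|u_0\|_H^2$, admits a weak solution with the following properties.*

**(a)** *We have $u(t)\to u_0$ in $H$ as $t\to0$, and*
$$\|u(t)\|_H^2+4\int_0^t\|\mathbb D(u)\|_{2,\Omega}^2\,d\tau\le E\qquad\text{for all }t\ge0.$$

**(b)** *The solution is regular on $[\theta,\infty)$, where $\theta=KE^2/2$. Moreover $\|\nabla u(t)\|_2^2\le E/t$ for $t>\theta$.*

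**(c)** *There is a compact set $\Sigma\subset[0,\theta]$ with $\mathcal H^{1/2}(\Sigma)=0$ such that $u$ is regular on every compact interval in $[0,\infty)\setminus\Sigma$.*

**(d)** *If $u_0\in V$, then $u$ is regular on $[0,T]$ whenever $2KT\|\nabla u_0\|_2^4<1$, and on $[0,\infty)$ if $KE\|\nabla u_0\|_2^2<2$.*

Parts (a) and (b) contain the theorem of [MP], including its bound on $\theta$, and use none of the hypotheses (4). Indeed $\chi\le\delta^2$, so for $\delta\le K^{-1/4}$ we have

$$e^{2E/\chi}-1\ge 2E^2/\delta^4\ge KE^2/2 .$$

By (d), every such $\delta$ is a valid small-data threshold. Part (c) settles the question about intermediate times. We make no claim about uniqueness or about arbitrary weak solutions.

### What makes the proof short

Let $y=\|\nabla u\|_2^2$. The estimate used in [G2, MP] is $y'\le C(y^{3/2}+y^2+y^3)$. The term $y^{3/2}$, singled out as an obstruction in [G2, Remark 4.1], means that smallness of $y$ at one instant is not enough to conclude. For this reason [MP] also makes the energy small, through $L^1$ vorticity estimates and weak-$L^{3/2}$ bounds. These are proved for a mollified system, which needs its own existence theory, weighted estimates, uniqueness theorem and continuation argument.

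We prove instead that ordinary Galerkin approximations satisfy

$$y'\le Ky^3,$$

exactly as for the Navier–Stokes equations in $\mathbb R^3$. This follows from Lemmas 1 and 2, which are the new part of the argument. All the steps just listed then become unnecessary, and we use no existence, uniqueness or regularity theorem for (1).

The remaining ideas are known. Eigenfunction approximations on expanding domains go back to Heywood [H] and were adapted to (1) in [GS], where the structure of the rotation term is also exploited. The variational comparison in Lemma 1 is a familiar device in the theory of suspensions; see [Lu]. Section 6 follows Leray [Le] and Scheffer [Sc]. We apply their arguments to the approximations, as is done for the Navier–Stokes equations in [MP2], but we need no strong convergence of gradients.

## 2. Preliminaries

Fix $r$ with $\mathcal B\subset B_r$, and a radial function $\zeta\in C_c^\infty(B_{2r})$ with $\zeta=1$ on $B_r$. Constants $C$ depend only on $\mathcal B,m,I$ and these choices. In particular, they never depend on the radius $R>2r$.

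### Classical tools

Besides standard Sobolev space theory, we use the following facts; see [BF, Chapter IV] and [G1, Chapters II–IV].

**Stokes regularity.** Let $D$ be a smooth bounded domain. Suppose $(v,q)\in H^1_0(D)\times L^2(D)$, with $-\Delta v+\nabla q\in L^2(D)$ and $\operatorname{div}v\in H^1(D)$. Then $v\in H^2(D)$ and

$$
\|\nabla^2v\|_{2,D}+\|\nabla v\|_{6,D}\le C_D\big(\|-\Delta v+\nabla q\|_{2,D}+\|\nabla\operatorname{div}v\|_{2,D}\big).\tag{5}
$$

Only the gradient of $\operatorname{div}v$ is needed, because $\operatorname{div}v$ has mean zero. All four terms scale alike, so *the constant is the same for all balls*.

**Divergence and pressure.** On such a domain, $\operatorname{div}$ has a bounded right inverse from the mean-zero functions in $L^2(D)$ to $H^1_0(D)$ (Bogovskiĭ). Dually, an element of $H^{-1}(D)$ that vanishes on solenoidal test fields equals $\nabla q$, where $q$ has mean zero and $\|q\|_{2,D}\le C_D\|\nabla q\|_{H^{-1}(D)}$.

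**Density.** The solenoidal fields in $C_c^\infty(\Omega)$ are dense among the solenoidal fields of $H_0^1(\Omega)$, and among those of $L^2(\Omega)$ with zero normal trace. The field $\frac12\operatorname{curl}\big(\zeta(\xi\times x-|x|^2\omega)\big)$ belongs to $Z$ and equals $\xi+\omega\times x$ on $\mathcal B$. Subtracting it shows that $Z$ is dense in both $V$ and $H$.

**Sobolev and Gagliardo–Nirenberg inequalities.** For $u\in V$,

$$
\|u\|_6\le C\|\nabla u\|_2,\qquad\|u\|_\infty\le C\|\nabla u\|_2^{1/2}\|\nabla u\|_6^{1/2}.\tag{6}
$$

Since all norms on the space of rigid fields on $\mathcal B$ are equivalent, we also have

$$
|\xi|+|\omega|+\|u\|_{H^1(B_{2r})}\le C\|\nabla u\|_2,\qquad|\xi|+|\omega|\le C\|u\|_\infty.\tag{7}
$$

### Splitting off the unbounded coefficient

For $u\in V$ set

$$
\beta=(1-\zeta)\,\omega\times x,\qquad\Lambda(u)=\beta\cdot\nabla u-u\cdot\nabla\beta .
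$$

The field $\beta$ is solenoidal and tangent to every sphere $\partial B_R$. The field $\Lambda(u)$ vanishes on $B_r$, and it is solenoidal because it is the Lie bracket of two solenoidal fields. We have

$$
(u-U)\cdot\nabla u+\omega\times u=F(u)-\Lambda(u),
$$

where

$$
F(u)=(u-\xi-\zeta\,\omega\times x)\cdot\nabla u+u\cdot\nabla(\zeta\,\omega\times x).
$$

For $u\in V\cap L^\infty$, define $N(u)\in H$ by

$$
(N(u),\varphi)=\int_\Omega F(u)\cdot\varphi+m(\omega\times\xi)\cdot\xi_\varphi+(\omega\times I\omega)\cdot\omega_\varphi\qquad(\varphi\in H).
$$

These definitions and (7) give, for $\varphi\in Z$,

$$
b(u,\varphi)=(N(u)-\Lambda(u),\varphi),\qquad\|F(u)\|_2+\|N(u)\|_H\le C\|u\|_\infty\|\nabla u\|_2.\tag{8}
$$

The pairing with $\Lambda(u)\in L^2_{\rm loc}$ makes sense because $\varphi$ has compact support.

## 3. Two stationary estimates

In this section $R>2r$, and $u,f\in V_R$ satisfy

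$$
a(u,\varphi)=(f,\varphi)\qquad\text{for all }\varphi\in V_R.\tag{9}
$$

**Lemma 1.** *We have $u\in H^2(\Omega_R)$ and $\|\nabla^2u\|_{2,\Omega_R}+\|\nabla u\|_6\le C\|f\|_H$.*

*Proof.* **Step 1: comparison with the flow without the body.** Choose $\tilde f\in L^2(\mathbb R^3)$ with $\|\tilde f\|_2\le C\|f\|_H$ and $\int\tilde f\cdot\varphi=(f,\varphi)$ for all $\varphi\in H$. Let $v\in H^1_0(B_R)$ be the solenoidal solution of the Stokes problem in the whole ball $B_R$ with force $\tilde f$, extended by zero. By (5), $\|\nabla v\|_6\le C\|f\|_H$.

Let $\bar v$ be the mean of $v$ on $B_{2r}$. The divergence of $\zeta(v-\bar v)$ vanishes on $B_r$ and has integral zero. Correct it with Bogovskiĭ's operator in the annulus $r<|x|<2r$. This gives a solenoidal $z\in H^1_0(B_{2r})$ with $z=v-\bar v$ on $B_r$. By the Poincaré and Hölder inequalities,

$$\|\nabla z\|_2\le C\|\nabla v\|_{2,B_{2r}}\le C\|f\|_H .$$

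The field $v-z$ is constant on $\mathcal B$, so it belongs to $V_R$. This is where we use that the body may translate. Both $u$ and $v$ satisfy $\int\nabla(\cdot):\nabla\varphi=(f,\varphi)$ for $\varphi\in V_R$. Subtracting, and taking $\varphi=u-v+z$, gives $\|\nabla(u-v)\|_2\le\|\nabla z\|_2$. Hence

$$
\|\nabla u\|_{2,B_{2r}}\le C\|f\|_H.\tag{10}
$$

**Step 2: localization.** By (9), $-\Delta u+\nabla p=f$ in $\Omega_R$ for some $p\in L^2(\Omega_R)$. Normalize $p$ to have mean zero on $\Omega_{2r}$. The field $w=u-U$ vanishes on $\mathcal B$, and $|\nabla U|\le C\|\nabla u\|_{2,\mathcal B}$. Thus Poincaré's inequality, the pressure estimate on $\Omega_{2r}$, and (10) give

$$\|w\|_{H^1(B_{2r})}+\|p\|_{2,\Omega_{2r}}\le C\|f\|_H .$$

Put $(u_1,p_1)=(\zeta w,\zeta p)$ and $(u_2,p_2)=(u-\zeta w,(1-\zeta)p)$. The second pair equals $(U,0)$ on $B_r$. With $h=p\nabla\zeta-2\nabla\zeta\cdot\nabla w-w\Delta\zeta$, we therefore have

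$$
\begin{aligned}
-\Delta u_1+\nabla p_1&=\zeta f+h,&\operatorname{div}u_1&=w\cdot\nabla\zeta&&\text{in }\Omega_{2r},\\
-\Delta u_2+\nabla p_2&=(1-\zeta)f-h,&\operatorname{div}u_2&=-w\cdot\nabla\zeta&&\text{in }B_R,
\end{aligned}
$$

with zero boundary values in both cases. Moreover $\|h\|_2+\|\nabla(w\cdot\nabla\zeta)\|_2\le C\|f\|_H$. Apply (5) on the fixed domain $\Omega_{2r}$ and on the ball $B_R$. Since $u=u_1+u_2$, the lemma follows. ∎

**Lemma 2.** $|b(u,f)|\le C\|\nabla u\|_2^{3/2}\|f\|_H^{3/2}$.

*Proof.* By Lemma 1, $\Lambda(u)\in H^1(B_R)$. Its trace on $\partial B_R$ is zero, because $u$ vanishes there and $\beta$ is tangential. So $\Lambda(u)\in V_R$, and (9) gives $(f,\Lambda(u))=a(u,\Lambda(u))$.

Write $G_{ij}=\partial_ju_i$ and $S_{ij}=\partial_j\beta_i$. In $B_R$ we have $\nabla\Lambda(u)=(\beta\cdot\nabla)G+GS-SG-(u\cdot\nabla)S$, and so

$$
G:\nabla\Lambda(u)=\tfrac12\operatorname{div}(\beta|G|^2)+G:(GS-SG)-G:(u\cdot\nabla)S .
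$$

The first term has integral zero over $B_R$. Outside $B_{2r}$ the matrix $S$ is constant and antisymmetric. Since $G^{\mathsf T}G$ and $GG^{\mathsf T}$ are symmetric, the other two terms vanish there. By (7) and (10),

$$
|(f,\Lambda(u))|\le C|\omega|\,\|u\|_{H^1(B_{2r})}\|\nabla u\|_{2,B_{2r}}\le C\|u\|_\infty\|\nabla u\|_2\|f\|_H .
$$

By (8), the same bound holds for $|b(u,f)|$. Finally, (6) and Lemma 1 give $\|u\|_\infty\le C\|\nabla u\|_2^{1/2}\|f\|_H^{1/2}$. ∎

## 4. The weak solution: proof of (a)

We may assume $E>0$, since otherwise $u=0$ has all the stated properties.

**The Galerkin spaces.** By Rellich's theorem, $V_R$ has an $a$-orthogonal basis of eigenfunctions, that is, of fields $e$ with $a(e,\varphi)=\lambda(e,\varphi)$ for all $\varphi\in V_R$.

Give $Z$ the norm $\|\varphi\|_*=\|\nabla\varphi\|_2+\|(1+|x|)\varphi\|_2$, which is equivalent to $\|\nabla\varphi\|_2$ on each $V_R$. Take a dense sequence $(\psi_j)$ in $Z$, and radii $2r<R_n\to\infty$ with $\psi_1,\dots,\psi_n\in V_{R_n}$. Let $X_n$ be the span of finitely many eigenfunctions in $V_{R_n}$, enough to approximate $\psi_1,\dots,\psi_n$ within $1/n$. Then

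$$
\text{every }\varphi\in Z\text{ is the }\|\cdot\|_*\text{-limit of a sequence }\varphi_n\in X_n.\tag{11}
$$

By density we can choose $u_{0n}\in X_n$ converging to $u_0$ in $H$, and in $V$ if $u_0\in V$. After multiplying by scalars that tend to $1$, we may assume $\|u_{0n}\|_H^2\le E$.

**The two basic inequalities.** Let $u_n(t)\in X_n$ solve the ordinary differential equation

$$
(u_n',\varphi)+a(u_n,\varphi)+b(u_n,\varphi)=0\quad(\varphi\in X_n),\qquad u_n(0)=u_{0n},\tag{12}
$$

and put $y_n=\|\nabla u_n\|_2^2$. For $u\in Z$ we have $b(u,u)=0$, because $u-U$ is solenoidal and vanishes on $\mathcal B$. Taking $\varphi=u_n$ therefore gives

$$
\|u_n(t)\|_H^2+2\int_0^ty_n\,d\tau=\|u_{0n}\|_H^2\le E.\tag{13}
$$

In particular, $u_n$ exists for all $t\ge0$.

Since $X_n$ is spanned by eigenfunctions, there is $f_n(t)\in X_n$ such that $u_n(t)$ and $f_n(t)$ satisfy (9) with $R=R_n$. Take $\varphi=f_n$ in (12). Lemma 2 gives

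$$\tfrac12y_n'+\|f_n\|_H^2\le Cy_n^{3/4}\|f_n\|_H^{3/2}.$$

By Young's inequality,

$$
y_n'+\|f_n\|_H^2\le Ky_n^3,\tag{14}
$$

with $K$ independent of $n$ and $u_0$. This is the constant in the Theorem.

**Passage to the limit.** If $v\in V$ and $\|v\|_H^2\le E$, then

$$
|a(v,\varphi)|+|b(v,\varphi)|\le C_E\big(1+\|\nabla v\|_2^{3/2}\big)\|\varphi\|_*\qquad(\varphi\in Z).\tag{15}
$$

Here the convective term is bounded by $\|v\|_3\|\nabla v\|_2\|\varphi\|_6$, and the weight in $\|\cdot\|_*$ absorbs the coefficient $\omega_v\times x$.

Let $\varphi_n\to\varphi$ as in (11). By (12), (13) and (15), the functions $t\mapsto(u_n(t),\varphi_n)$ are uniformly bounded, and their derivatives are bounded in $L^{4/3}(0,T)$ for every $T$. They differ from $(u_n(t),\varphi)$ by $o(1)$, uniformly in $t$. The Arzelà–Ascoli theorem, a diagonal argument and density give a subsequence, fixed from now on, and a weakly continuous $u$ such that

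$$(u_n(t),\varphi)\to(u(t),\varphi)\quad\text{locally uniformly in }t\ge0,\text{ for every }\varphi\in H.$$

In particular $(\xi_{u_n},\omega_{u_n})\to(\xi,\omega)$ locally uniformly. By (13), $u_n\rightharpoonup u$ in $L^2(0,T;V)$. We also have $u_n\to u$ in $L^2((0,T)\times B_R)$ for all $T$ and $R$. This follows by applying to $w=u_n-u$ the Friedrichs inequality

$$
\|w\|_{2,B_R}^2\le\varepsilon\|\nabla w\|_{2,B_R}^2+\sum_{j\le k(\varepsilon,R)}\Big|\int_{B_R}w\cdot w_j\Big|^2,
$$

where the $w_j$ are the orthonormal Neumann eigenfunctions of the Laplacian on $B_R$.

Now integrate (12) in time with test field $\varphi_n$. By (15), replacing $\varphi_n$ with $\varphi$ causes an error $o(1)$. Since $\varphi$ has compact support, the convergences above yield (2).

Lower semicontinuity in (13) gives the energy inequality for every $t$. In particular $\|u(t)\|_H\le\|u_0\|_H$. Together with weak continuity, this shows that $u(t)\to u_0$ in $H$ as $t\to0$, and (a) is proved.

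## 5. Bounded gradients imply regularity

**Lemma 3.** *Let $J\subset[0,\infty)$ be a closed interval. If $\sup_Jy_n\le M<\infty$ along some subsequence, then $u$ is regular on $J$.*

The subsequence may depend on $J$, since the limit $u$ has already been fixed.

*Proof.* **Spatial derivatives.** By (13) and (14), $\int_J\|f_n\|_H^2\le M+KM^2E/2$ along the subsequence. We may therefore assume $f_n\rightharpoonup f$ in $L^2(J;H)$. Lemma 1 and lower semicontinuity give

$$u\in L^\infty(J;V),\qquad\nabla^2u\in L^2(J\times\Omega),\qquad\nabla u\in L^2(J;L^2\cap L^6).$$

Passing to the limit in (9), and using the separability of $Z$, we obtain for almost every $t\in J$

$$
a(u,\varphi)=(f,\varphi)\qquad\text{for all }\varphi\in Z.\tag{16}
$$

By (6) and (7), the functions $\|u\|_\infty$, $\xi$ and $\omega$ belong to $L^2(J)$. Hence (8) gives

$$F(u)\in L^2(J\times\mathbb R^3),\qquad g:=-f-N(u)\in L^2(J;H).$$

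Also $\|(1+|x|)^{-1}\Lambda(u)\|_2\le C|\omega|\,\|u\|_{H^1}$, which belongs to $L^2(J)$.

**The time derivative.** We claim that

$$
u_t=\Lambda(u)+g\qquad\text{in }J\times\mathbb R^3.\tag{17}
$$

For $s<t$ in $J$, let $d=u(t)-u(s)-\int_s^t(\Lambda(u)+g)\,d\tau$. This field is solenoidal, it is rigid on $\mathcal B$, and $(1+|x|)^{-1}d\in L^2$. By (2), (8) and (16), $(d,\varphi)=0$ for all $\varphi\in Z$. Since $Z$ is dense in $H$, the claim will follow once we know that $d\in L^2$.

Testing with curls of fields in $C_c^\infty(\Omega)$ shows that the distribution $\operatorname{curl}d$ is supported in $\mathcal B$. Its Biot–Savart field $d_0=\operatorname{curl}\big((4\pi|x|)^{-1}*\operatorname{curl}d\big)$ is therefore $O(|x|^{-2})$ at infinity. The difference $d-d_0$ is harmonic in $\mathbb R^3$, and $\|d-d_0\|_{2,B_\rho}=O(\rho)$ as $\rho\to\infty$. The mean value property on balls of radius $\rho$ bounds its value at any fixed point by $O(\rho^{-1/2})$, so $d=d_0$. Thus $d\in L^2$, which proves (17).

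It follows that $(1+|x|)^{-1}u_t\in L^2(J\times\mathbb R^3)$. Restricting to $\mathcal B$ gives $\xi,\omega\in H^1(J)$ and $g=\dot\xi+\dot\omega\times x$ on $\mathcal B$.

**Continuity.** Locally in time, $u$ belongs to $L^2(H^2(\Omega_R))\cap H^1(L^2(\Omega_R))$. Hence $u\in C(J;H^1(\Omega_R))$.

Let $\zeta_\rho(x)=\zeta(x/\rho)$. Since $\operatorname{div}(\zeta_\rho\beta)=0$, multiplying (17) by $\zeta_\rho u$ gives

$$
\frac12\int\zeta_\rho\big(|u(t)|^2-|u(s)|^2\big)=\int_s^t\!\!\int\zeta_\rho\,u\cdot(g-u\cdot\nabla\beta).
$$

As $|\nabla\beta|\le C|\omega|$, we may let $\rho\to\infty$ and conclude that $\|u(t)\|_2$ is continuous on $J$. With weak continuity, this gives $u\in C(J;H)$.

**The equations.** By (16), $(g+N(u),\varphi)+a(u,\varphi)=0$ for all $\varphi\in Z$. Taking $\varphi$ supported in $\Omega$ shows that, for some $p$,

$$\Delta u-g-F(u)=\nabla p\in L^2(J\times\Omega).$$

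By (17), this is the first equation in (1). For general $\varphi\in Z$, Green's formula now gives

$$a(u,\varphi)=-\int_\Omega(g+F(u))\cdot\varphi+\int_{\partial\Omega}\mathbb T\nu\cdot\varphi .$$

The integrals over $\Omega$ cancel, and what remains is

$$
\xi_\varphi\cdot\Big(m\dot\xi+m\,\omega\times\xi+\int_{\partial\Omega}\mathbb T\nu\Big)+\omega_\varphi\cdot\Big(I\dot\omega+\omega\times I\omega+\int_{\partial\Omega}x\times\mathbb T\nu\Big)=0 .
$$

Since $\xi_\varphi$ and $\omega_\varphi$ are arbitrary, both equations for the body hold. The conditions on $\partial\Omega$ and at infinity hold because $u(t)\in V\cap H^2(\Omega)$ for almost every $t\in J$. ∎

## 6. Proof of (b), (c) and (d)

We need upper bounds on $y_n(t)$, so we only consider times with $y_n(t)>0$. Then $y_n>0$ on $[0,t]$, because a solution of (12) that vanishes once stays zero. By (14), $(y_n^{-1})'\ge-Ky_n$ and $(y_n^{-2})'\ge-2K$. With (13), this gives for $0\le s\le t$

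$$
\frac1{y_n(t)}\ge\frac1{y_n(s)}-\frac{KE}2,\qquad\frac1{y_n(t)^2}\ge\frac1{y_n(s)^2}-2K(t-s).\tag{18}
$$

**Proof of (b).** Let $t\ge\theta=KE^2/2$. By (13), there is $s\in[0,t]$ with $y_n(s)\le E/(2t)$. The first inequality in (18) gives

$$\frac1{y_n(t)}\ge\frac{2t}E-\frac{KE}2\ge\frac tE .$$

So $y_n(t)\le E/t$ for all $n$ and all $t\ge\theta$. Lemma 3 and lower semicontinuity prove (b). This completes the proof of the theorem of Maremonti and Palma.

**Proof of (d).** Let $Y=\liminf_ny_n$. For fixed $s$, take a subsequence with $y_n(s)\to Y(s)$. The second inequality in (18) and Lemma 3 show that

$$
u\text{ is regular on }[s,T]\quad\text{whenever}\quad 2K(T-s)Y(s)^2<1.\tag{19}
$$

In the same way, the first inequality gives regularity on $[s,\infty)$ if $KE\,Y(s)<2$. When $u_0\in V$ we have $Y(0)=\|\nabla u_0\|_2^2$, and (d) follows.

**Proof of (c).** Let $\Sigma$ be the set of times that have no neighbourhood in $[0,\infty)$ on which $u$ is regular. It is closed, and by (b) it lies in $[0,\theta]$. A finite covering shows that $u$ is regular on every compact interval disjoint from $\Sigma$.

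By Fatou's lemma, $\int_0^\infty Y\le E/2$. If $t\in\Sigma$ and $0\le s<t$, then $Y(s)\ge(2K(t-s))^{-1/2}$, since otherwise (19) would apply with some $T>t$. Hence

$$\int_{t-\rho}^tY\ge(2\rho/K)^{1/2}\qquad(t\in\Sigma,\ 0<\rho\le t).$$

For small $\rho$, let $t_1,\dots,t_k$ be a maximal $\rho$-separated subset of $\Sigma\cap[\rho,\theta]$. The intervals $(t_i-\rho,t_i)$ are disjoint, so their union $A_\rho$ satisfies

$$k(2\rho/K)^{1/2}\le\int_{A_\rho}Y\le E/2 .$$

It follows that $|A_\rho|=k\rho\to0$ as $\rho\to0$. Since $Y$ is integrable, $\int_{A_\rho}Y\to0$, and therefore $k\rho^{1/2}\to0$. The set $\Sigma$ is covered by $k+1$ intervals of length $2\rho$, so $\mathcal H^{1/2}(\Sigma)=0$. ∎

## Remark on the unbounded time interval

As in [G2], the class (3) gives $u\in L^2(\theta,T;H^2(\Omega))$ for every finite $T$, and square integrability up to $T=\infty$ for the derivatives. This is also what the estimates of [MP] give, although the notation $L^2(\theta,\infty;W^{2,2})$ appears there. One cannot require in addition that $u\in L^2((\theta,\infty)\times\Omega)$, even under (4).

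Indeed, a weak solution with that property and (a) would belong to $L^2(0,\infty;H)$. Fix a nonzero $\psi\in C_c^\infty(1,2)$ with $\psi\ge0$, and for large $\lambda$ put

$$L(t)=\lambda^{-1}\int\psi(|x|/\lambda)\,x\times u(t)\,dx .$$

Test (2) with $\lambda^{-1}\psi(|x|/\lambda)\,e\times x$ for $e\in\mathbb R^3$, and move all derivatives onto the test field. This gives

$$|\dot L+\omega\times L|\le C\big(\lambda^{-1/2}\|u\|_H+\lambda^{1/2}\|u\|_H^2\big).$$

There is a time $T\le\lambda^2$ with $\|u(T)\|_H=O(\lambda^{-1})$, so that $|L(T)|=O(\lambda^{1/2})$. Since $\omega\times L$ is orthogonal to $L$, integration over $[0,T]$ yields $|L(0)|=O(\lambda^{1/2})$. But the datum $u_0=(1-\zeta)|x|^{-13/4}e_3\times x$ satisfies (4) and has $e_3\cdot L(0)=c\lambda^{3/4}$ with $c>0$.
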